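\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\DeclareMathOperator{\sgn}{sgn}

\title[A counting proof of the Das--Tessera theorem]{Central extensions and integrable measure equivalence: a counting proof of the Das--Tessera theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Das and Tessera proved that the canonical central extension of a surface group $\Gamma_g$, $g\geq 2$, is not integrably measure equivalent to $\Gamma_g\times\Z$. Their proof rests on the bounded cohomology methods of Monod and Shalom. We give a short proof that uses only F\o lner's criterion, thin quadrilaterals and the mean ergodic theorem. It works for $H\times \Z$ with $H$ any hyperbolic group.
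\end{abstract}

\maketitle

\section{Introduction}

Gromov's \textit{measure equivalence} (ME) \cite{Gr} forgets most of the geometry of a finitely generated group. Much of that geometry returns when the cocycles of the coupling are required to be integrable. Lattices in the isometry groups of real hyperbolic spaces then become rigid, by work of Bader, Furman and Sauer \cite{BFS}, and growth becomes an invariant, by Bowen's appendix to \cite{Au}. Das and Tessera \cite{DT} showed that two groups can be both quasi-isometric and measure equivalent, and yet admit no integrable coupling.

The purpose of this note is to prove their theorem by elementary counting. We begin with the definitions.

\subsection{The two groups}\label{sec:groups}
For $g\geq 2$, set
$$\tilde{\Gamma}_g=\langle x_1,y_1,\ldots,x_g,y_g,z \mid [x_1,y_1]\cdots[x_g,y_g]=z,\ z \textnormal{ central}\rangle .$$
The quotient $\Gamma_g=\tilde{\Gamma}_g/\langle z\rangle$ is the surface group of genus $g$. It acts properly and cocompactly on the hyperbolic plane, so it is a hyperbolic group.

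The central element $z$ lies in the derived subgroup of $\tilde{\Gamma}_g$. It has infinite order, since killing $x_i,y_i$ for $i\geq 2$ sends it to a generator of the center of the integer Heisenberg group. Finally, $\tilde{\Gamma}_g$ is non-amenable, since killing all generators except $x_1,x_2$ gives a free group of rank two. We shall need nothing else about these groups.

\subsection{Integrable couplings}
An \textit{ME coupling} of two countable groups $\Gamma$ and $\Lambda$ is a nonzero measure space $(X,\mu)$ with a measure-preserving action of $\Gamma\times\Lambda$ such that, after removal of an invariant null set,
$$X=\bigsqcup_{\gamma\in\Gamma}\gamma X_\Gamma=\bigsqcup_{\lambda\in\Lambda}\lambda X_\Lambda$$
for two sets $X_\Gamma$, $X_\Lambda$ of finite measure. The condition $\alpha(\gamma,x)\gamma x\in X_\Lambda$ defines a cocycle $\alpha:\Gamma\times X_\Lambda\to\Lambda$. If $\Lambda$ is finitely generated, with word length $|\cdot|$, we say that $\alpha$ is $L^p$ when $|\alpha(\gamma,\cdot)|\in L^p(X_\Lambda)$ for every $\gamma$. For $p=1$ we call $\alpha$ \textit{integrable}. Exchanging the two groups gives a second cocycle. Two finitely generated groups are \textit{$L^p$-measure equivalent} if both cocycles are $L^p$ for some choice of $X$, $X_\Gamma$ and $X_\Lambda$.

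\subsection{Main results}

\begin{thm}[Das--Tessera \cite{DT}]\label{thm:DT}
Let $g\geq 2$ and $1\leq p\leq\infty$. Then $\tilde{\Gamma}_g$ is not $L^p$-measure equivalent to $\Gamma_g\times\Z$.
\end{thm}

The case $p=\infty$ shows that no locally compact group contains both groups as uniform lattices. A separate construction in \cite{DT}, which we do not revisit, shows that the range of $p$ is sharp.

On a space of finite measure we have $L^p\subset L^1$. By \S\ref{sec:groups}, Theorem \ref{thm:DT} is therefore a special case of the following statement.

\begin{thm}\label{thm:main}
Let $\Gamma$ be a countable non-amenable group with a central element $z\in[\Gamma,\Gamma]$ of infinite order. Let $\Lambda=H\times\Z$, where $H$ is a hyperbolic group. Then no ME coupling of $\Gamma$ and $\Lambda$ has an integrable cocycle $\alpha:\Gamma\times X_\Lambda\to\Lambda$.
\end{thm}

From now on $\Gamma$, $z$, $H$ and $\Lambda$ are as in this theorem, $X$ is an ME coupling, and we write $\alpha=(\alpha_H,\alpha_\Z)$. We estimate the two components separately along the center.

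\subsection{The center stays bounded in the hyperbolic factor}

\begin{prop}\label{prop:bounded}
If $\alpha_H$ is integrable, then $\int_{X_\Lambda}|\alpha_H(c,x)|\,d\mu(x)$ is bounded as $c$ ranges over the center of $\Gamma$.
\end{prop}

This is where the main simplification lies. At the corresponding step, Das and Tessera follow Monod and Shalom \cite{MS} and change $X_\Lambda$ so that the cocycle maps center to center. That argument uses the Howe--Moore theorem and three results on second bounded cohomology with unitary coefficients: non-vanishing for $\Gamma_g$, injectivity of induction through a coupling, and the inflation isomorphism for an amenable normal subgroup.

We keep $X_\Lambda$ and count the vertices of a geodesic instead. Join the positions of $x$ and $cx$ in $H$ by a geodesic, and do the same for $sx$ and $csx$, with $s$ in a fixed finite subset of $\Gamma$. By non-amenability, the union of these geodesics is on average many times larger than a single one. By hyperbolicity, they all run through one thin tube, except near their ends. So they must be short on average.

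Qualitative results of this kind go back to Adams \cite{Ad}, who used the boundary of $H$; see also \cite{HK}, \cite{Sa} and \cite[\S 3]{IT}. The use of non-amenability to control a commuting element is an instance of Popa's spectral gap principle \cite{Po}. The arguments closest to ours are those of Thom \cite{Th} and of Chifan and Sinclair \cite{CS}, based on the $\ell^2$-valued quasi-cocycles that come from \cite{MMS}. Here the vertex set of a geodesic takes the place of the quasi-cocycle.

\subsection{The center is sublinear in the cyclic factor}

\begin{prop}\label{prop:sublinear}
If $\alpha_\Z$ is integrable, then $\int_{X_\Lambda}|\alpha_\Z(z^n,x)|\,d\mu(x)=o(n)$.
\end{prop}

This is a special case of a result of \cite{DT}, whose ideas come from \cite{Sh} and \cite{ANT} (see also \cite{BRS}). Like Das and Tessera, we use the mean ergodic theorem. Integrating against the sign of the ergodic limit lets us do without reduced cohomology and without the splitting theorem for weakly almost periodic representations.

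Together, the two propositions force $n$ disjoint sets, each of measure bounded below, into a set of measure $o(n)$. This final count is a variant of the one in \cite{DT}, and the division into two steps is also theirs.

\subsection{Organization}
Propositions \ref{prop:bounded} and \ref{prop:sublinear} are proved in \S\ref{sec:hyp} and \S\ref{sec:erg}, and \S\ref{sec:proof} completes the proof of Theorem \ref{thm:main}. In \S\ref{sec:further}, which is not needed for the theorem, we weaken the integrability assumption.

\section{Measure equivalence and hyperbolicity}\label{sec:hyp}

Normalize $\mu$ so that $\mu(X_\Lambda)=1$. For a $\Lambda$-invariant function $f$ on $X$ we write $\int f$ for $\int_{X_\Lambda}f\,d\mu$. This integral does not depend on the fundamental domain of $\Lambda$. Since $\gamma X_\Lambda$ is another such domain, $\int f\circ\gamma=\int f$ for all $\gamma\in\Gamma$. In other words, $\Gamma$ preserves the probability measure on $X/\Lambda\simeq X_\Lambda$.

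Define a $\Lambda$-equivariant map $(h,t):X\to H\times\Z$ by $x\in (h(x),t(x))X_\Lambda$. Let $d$ be the left-invariant word metric on $H$, and put
$$d_\gamma(x)=d(h(x),h(\gamma x)),\qquad t_\gamma(x)=t(\gamma x)-t(x).$$
These functions are $\Lambda$-invariant. For $x\in X_\Lambda$ we have $(h(x),t(x))=(1,0)$ and $\alpha(\gamma,x)=(h(\gamma x),t(\gamma x))^{-1}$, so that
$$d_\gamma(x)=|\alpha_H(\gamma,x)|,\qquad t_\gamma(x)=-\alpha_\Z(\gamma,x).$$

\subsection{Expansion}
By F\o lner's criterion \cite{Fo}, the non-amenable group $\Gamma$ has a finite symmetric subset $S_0\ni 1$ such that, for some $\eta>0$, every finite $F\subset\Gamma$ satisfies $|S_0F|\geq(1+\eta)|F|$. Given $K\geq 1$, a suitable power $S$ of $S_0$ then satisfies $|SF|\geq K|F|$ for all $F\subset\Gamma$. It follows that
\begin{equation}\label{eq:exp}
\mu(SA)\geq K\mu(A)\quad\text{for all measurable } A\subset X.
\end{equation}
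Indeed, $\mu(A)=\int_{X_\Gamma}|F_y|\,d\mu(y)$ with $F_y=\{\gamma:\gamma y\in A\}$, and replacing $A$ by $SA$ replaces $F_y$ by $SF_y$.

For a set-valued map $I$ on $X$, write $I_S(x)=\bigcup_{s\in S}I(sx)$.

\begin{lem}\label{lem:exp}
Let $K$ and $S$ be as above. Let $I$ be a measurable map from $X$ to the finite subsets of $H$ such that $I((a,j)x)=aI(x)$ for all $(a,j)\in\Lambda$, and $\int|I|<\infty$. Then $\int|I_S|\geq K\int|I|$.
\end{lem}

\begin{proof}
For $N\geq 1$, consider the $\Lambda$-equivariant map
$$\Phi(x)=I(x)\times\{t(x)+1,\ldots,t(x)+N\}\subset\Lambda,$$
and let $A=\{x\in X:1_\Lambda\in\Phi(x)\}$. Then $\lambda\in\Phi(x)$ if and only if $x\in\lambda A$. This gives the mass transport identity
$$\int|\Phi|=\sum_{\lambda\in\Lambda}\mu(X_\Lambda\cap\lambda A)=\mu(A).$$
In the same way $\int|\Phi_S|=\mu(SA)$, because $1_\Lambda\in\Phi_S(x)$ if and only if $x\in S^{-1}A=SA$. Thus (\ref{eq:exp}) reads
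$$\int\frac{|\Phi_S|}{N}\geq K\int|I|.$$
Now let $N\to\infty$. We have
$$N|I_S(x)|\leq|\Phi_S(x)|\leq\Big(N+2\max_{s\in S}|t_s(x)|\Big)|I_S(x)|,$$
so $|\Phi_S|/N\to|I_S|$ pointwise. Moreover $|\Phi_S(x)|/N\leq\sum_{s\in S}|I(sx)|$, which is integrable. The lemma follows by dominated convergence.
\end{proof}

\subsection{Proof of Proposition \ref{prop:bounded}}\label{sec:pfbounded}
We regard a geodesic in the Cayley graph of $H$ as its set of vertices. Choose a geodesic $[1,a]$ from $1$ to each $a\in H$, and put $[a,b]=a[1,a^{-1}b]$.

Geodesic triangles in $H$ are uniformly thin. Drawing a diagonal, we obtain an integer $\delta$ such that each side of a geodesic quadrilateral lies in the closed $\delta$-neighborhood of the union of the other three. Let $D$ be the cardinality of a closed ball of radius $\delta$ in $H$, and choose $S$ as above with $K=2D$.

Let $c\in\Gamma$ be central, and set
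$$I(x)=[h(x),h(cx)].$$
This map is equivariant and $|I|=d_c+1$ is integrable, so Lemma \ref{lem:exp} applies.

Let $s\in S$. Since $cs=sc$, the geodesic $I(sx)$ joins $h(sx)$ to $h(scx)$. It therefore forms a quadrilateral with
$$[h(sx),h(x)],\qquad I(x),\qquad [h(cx),h(scx)].$$
The first and last of these sides add at most $d_s(x)+d_s(cx)$ vertices to $I(x)$. Taking the union over $s$ and passing to the $\delta$-neighborhood, we get
$$|I_S(x)|\leq D\Big(|I(x)|+\sum_{s\in S}\big(d_s(x)+d_s(cx)\big)\Big).$$
Integrating and using the lemma,
$$2D\int|I|\leq\int|I_S|\leq D\int|I|+2D\sum_{s\in S}\int d_s.$$
Hence $\int d_c\leq\int|I|\leq 2\sum_{s\in S}\int d_s$. This bound is finite and does not depend on $c$. \qed

\section{Ergodic averages and central extensions}\label{sec:erg}

\subsection{Proof of Proposition \ref{prop:sublinear}}
The functions $t_\gamma$ belong to $L^1(X/\Lambda)$ and satisfy
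\begin{equation}\label{eq:cocycle}
t_{\gamma\gamma'}=t_\gamma\circ\gamma'+t_{\gamma'}.
\end{equation}
In particular $\frac1n t_{z^n}=\frac1n\sum_{k=0}^{n-1}t_z\circ z^k$. By the mean ergodic theorem, these averages converge in $L^1(X/\Lambda)$ to a function $\ell$. We must show that $\ell=0$.

For $\gamma\in\Gamma$, applying (\ref{eq:cocycle}) to $z^n\gamma=\gamma z^n$ gives
$$t_{z^n}\circ\gamma-t_{z^n}=t_\gamma\circ z^n-t_\gamma.$$
The right-hand side has $L^1$-norm at most $2\int|t_\gamma|$. Dividing by $n$ and passing to the limit, we find that $\ell\circ\gamma=\ell$ almost everywhere. By (\ref{eq:cocycle}), the formula
$$\chi(\gamma)=\int\sgn(\ell)\,t_\gamma$$
therefore defines a homomorphism $\chi:\Gamma\to\R$. It vanishes on $z^n\in[\Gamma,\Gamma]$, so $\int|\ell|=\lim_n\chi(z^n)/n=0$. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Suppose that $\alpha$ is integrable. Then so are $\alpha_H$ and $\alpha_\Z$. After translating $X_\Gamma$ by an element of $\Gamma$, we may assume that $E=X_\Gamma\cap X_\Lambda$ has measure $m>0$. Since $z$ has infinite order, the sets $z^kE$ are pairwise disjoint.

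By Proposition \ref{prop:bounded} and Markov's inequality, there is $R$ such that
\begin{equation}\label{eq:tight}
\mu\{x\in X_\Lambda: d_{z^k}(x)>R\}\leq m/4\quad\text{for all }k\geq 1.
\end{equation}
Put $T_n=\frac4m\max_{1\leq k\leq n}\int|t_{z^k}|$. Then $T_n=o(n)$ by Proposition \ref{prop:sublinear}, and Markov's inequality gives
$$\mu\{x\in X_\Lambda: |t_{z^k}(x)|>T_n\}\leq m/4\quad\text{for }1\leq k\leq n.$$
Let $B_R$ be the closed ball of radius $R$ about $1$ in $H$. Since $(h,t)=(1,0)$ on $E$, these two inequalities show that the set
$$W_n=\{x\in X: h(x)\in B_R,\ |t(x)|\leq T_n\}$$
contains at least half of each of $zE,\ldots,z^nE$. But $W_n$ is a union of at most $|B_R|(2T_n+1)$ translates of $X_\Lambda$. Therefore
$$\frac{mn}{2}\leq\mu(W_n)\leq|B_R|\,(2T_n+1)=o(n),$$
a contradiction. This proves Theorem \ref{thm:main}, and with it Theorem \ref{thm:DT}. \qed

\section{Further results}\label{sec:further}

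\subsection{Measurable embeddings}
We never used that $X_\Gamma$ has finite measure. So Theorem \ref{thm:main} also holds for measurable embeddings of $\Gamma$ into $\Lambda$, that is, for couplings in which $\mu(X_\Gamma)=\infty$ is allowed.

\subsection{Integrability of the cyclic component alone}
The Monod--Shalom step in \cite{DT} makes no integrability assumption. Our count can also do without one, if we truncate the geodesics.

\begin{prop}\label{prop:tight}
For an arbitrary coupling, $\mu\{x\in X_\Lambda:d_c(x)>R\}\to 0$ as $R\to\infty$, uniformly over central elements $c\in\Gamma$.
\end{prop}

\begin{proof}
Keep the notation of \S\ref{sec:pfbounded}. For an integer $R\geq 1$, let
$$J(x)=\{v\in I(x):d(h(x),v)<R\}.$$
This map is equivariant, and $|J|\leq R$ with equality wherever $d_c>R$.

Let $s\in S$. Each vertex of $J(sx)$ is within $\delta$ of a vertex $v$ on one of the other three sides of the quadrilateral, and then $d(h(x),v)<R+d_s(x)+\delta$. At most $d_s(x)+\delta$ vertices of $I(x)\setminus J(x)$ satisfy this inequality. Hence the number of vertices of $J(sx)$ outside the $\delta$-neighborhood of $J(x)$ is at most
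$$\min\big\{R,\ D\big(2d_s(x)+\delta+d_s(cx)\big)\big\}\leq u_s(x)+u_s(cx),$$
where $u_s=\min\{R,D(2d_s+\delta)\}$. By Lemma \ref{lem:exp},
$$2D\int|J|\leq\int|J_S|\leq D\int|J|+2\sum_{s\in S}\int u_s,$$
and so
$$\mu\{x\in X_\Lambda:d_c(x)>R\}\leq\frac1R\int|J|\leq\frac2D\sum_{s\in S}\int\frac{u_s}{R}.$$
The right-hand side does not depend on $c$, and tends to $0$ by dominated convergence.
\end{proof}

In \S\ref{sec:proof}, the integrability of $\alpha_H$ served only to obtain (\ref{eq:tight}), which Proposition \ref{prop:tight} provides in general. Thus, for the groups of Theorem \ref{thm:main}, the component $\alpha_\Z$ is itself never integrable.

\begin{thebibliography}{MMS}

\bibitem[Ad]{Ad} S. Adams, \emph{Indecomposability of equivalence relations generated by word hyperbolic groups}, Topology 33 (1994), 785--798.

\bibitem[Au]{Au} T. Austin, \emph{Integrable measure equivalence for groups of polynomial growth}, with an appendix by L. Bowen, Groups Geom. Dyn. 10 (2016), 117--154.

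\bibitem[ANT]{ANT} T. Austin, A. Naor and R. Tessera, \emph{Sharp quantitative nonembeddability of the Heisenberg group into superreflexive Banach spaces}, Groups Geom. Dyn. 7 (2013), 497--522.

\bibitem[BFS]{BFS} U. Bader, A. Furman and R. Sauer, \emph{Integrable measure equivalence and rigidity of hyperbolic lattices}, Invent. Math. 194 (2013), 313--379.

\bibitem[BRS]{BRS} U. Bader, C. Rosendal and R. Sauer, \emph{On the cohomology of weakly almost periodic group representations}, J. Topol. Anal. 6 (2014), 153--165.

\bibitem[CS]{CS} I. Chifan and T. Sinclair, \emph{On the structural theory of $\mathrm{II}_1$ factors of negatively curved groups}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013), 1--33.

\bibitem[DT]{DT} K. Das and R. Tessera, \emph{Integrable measure equivalence and the central extension of surface groups}, Groups Geom. Dyn. 10 (2016), 965--983. Our description of the proof follows arXiv:1405.2667.

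\bibitem[Fo]{Fo} E. F\o lner, \emph{On groups with full Banach mean value}, Math. Scand. 3 (1955), 243--254.

\bibitem[Gr]{Gr} M. Gromov, \emph{Asymptotic invariants of infinite groups}, London Math. Soc. Lecture Note Ser. 182, Cambridge Univ. Press, 1993.

\bibitem[HK]{HK} G. Hjorth and A. S. Kechris, \emph{Rigidity theorems for actions of product groups and countable Borel equivalence relations}, Mem. Amer. Math. Soc. 177 (2005), no. 833.

\bibitem[IT]{IT} A. Ioana and R. Tucker-Drob, \emph{A continuum of non-measure equivalent groups}, arXiv:2512.04531.

\bibitem[MMS]{MMS} I. Mineyev, N. Monod and Y. Shalom, \emph{Ideal bicombings for hyperbolic groups and applications}, Topology 43 (2004), 1319--1344.

\bibitem[MS]{MS} N. Monod and Y. Shalom, \emph{Orbit equivalence rigidity and bounded cohomology}, Ann. of Math. 164 (2006), 825--878.

\bibitem[Po]{Po} S. Popa, \emph{On the superrigidity of malleable actions with spectral gap}, J. Amer. Math. Soc. 21 (2008), 981--1000.

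\bibitem[Sa]{Sa} H. Sako, \emph{The class $\mathcal S$ as an ME invariant}, Int. Math. Res. Not. (2009), 2749--2759.

\bibitem[Sh]{Sh} Y. Shalom, \emph{Harmonic analysis, cohomology, and the large-scale geometry of amenable groups}, Acta Math. 192 (2004), 119--185.

\bibitem[Th]{Th} A. Thom, \emph{Low degree bounded cohomology and $L^2$-invariants for negatively curved groups}, Groups Geom. Dyn. 3 (2009), 343--358.

\end{thebibliography}

\end{document}
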